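\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\R{{\mathbb R}}
\def\calz{\mathcal{Z}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\scal}[2]{\langle #1, #2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Convex sets and concentration]{Convex sets and concentration of log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every centered log-concave measure, the optimal concentration inequality of order $p$ conjectured by Lata{\l}a and Wojtaszczyk holds with a universal constant for convex sets of measure at most $e^{-2p}$. For larger convex sets we lose a factor $\log p$, independent of the dimension. We also prove that every norm of a symmetric log-concave vector has subgaussian lower deviations, on a scale determined by the covariance alone.
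\end{abstract}

\maketitle

\section{Introduction}

Several central problems of high-dimensional convexity ask whether a log-concave random vector is governed by its one-dimensional marginals. For the concentration of measure this question has a precise form, which covers all norms and all levels of probability at once.

Let $X$ be a centered random vector in $\R^n$ whose law $\mu$ has a log-concave density. For $p\geq 2$ let $\calz_p=\calz_p(\mu)$ be the convex body with the support function $\theta\mapsto(\E|\scal{\theta}{X}|^p)^{1/p}$. The radius of $\calz_p$ in a norm $\|\cdot\|$ is the \emph{weak moment} $\sigma_p(X)=\sup_{\|\theta\|_*\leq1}(\E|\scal{\theta}{X}|^p)^{1/p}$. The \emph{optimal concentration conjecture} of Lata{\l}a and Wojtaszczyk \cite{LW} (see also \cite{LN}) predicts that
\begin{equation}\label{eq:CI}
\mu(A+\beta\calz_p)\geq\min\Big\{\frac12,\,e^p\mu(A)\Big\}
\end{equation}
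for all Borel sets $A$ and $p\geq2$, with a universal constant $\beta$. Half-spaces show that no essentially smaller body can replace $\calz_p$. The conjecture implies that any norm of $X$ is within $C\sigma_p(X)$ of its mean with probability $1-e^{-p}$. Throughout, $C$ stands for universal constants, not necessarily the same ones.

The conjecture is known for product measures, rotationally invariant measures and $\ell_r$-balls, see \cite{LW,LaIMA}; a version for convex functions and a wider class of product measures is in \cite{SST}. For general $\mu$, Lata{\l}a and Nayar \cite{LN} obtained \eqref{eq:CI} with $\beta=C\sqrt{(n+p)/p}$ and deduced the bound $\beta\leq Cn^{5/12}$ for all $p$. The case $p=2$ is the Kannan--Lov\'asz--Simonovits conjecture, recently proved in \cite{BK,BKL,SZ}. It yields $\beta\leq Cp$, and then the argument of \cite{LN} gives $\beta\leq Cn^{1/3}$. Two more consequences of \eqref{eq:CI} have been established lately: Zhang \cite{Zh} proved that $(\E\|X\|^p)^{1/p}\leq\E\|X\|+C\sigma_p(X)$, and \cite{OA1} gives the logarithmic Sobolev inequality for subgaussian log-concave measures. The first of these does not control fluctuations on the scale $\sigma_p(X)$, and the second concerns Euclidean enlargements.

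Our main result treats convex sets, with no assumption on the measure and no dependence on the dimension.

\begin{thm}\label{thm:main}
For any centered log-concave measure $\mu$ on $\R^n$, any convex set $A$ and $p\geq2$,
\begin{equation}\label{eq:main}
\mu(A+C\calz_p)\geq\min\{e^{-p},\,e^p\mu(A)\}.
\end{equation}
Thus \eqref{eq:CI} holds with a universal constant for convex sets with $\mu(A)\leq e^{-2p}$. For arbitrary convex sets it holds with $\beta=C\log p$.
\end{thm}

One ingredient of the proof is of independent interest. A log-concave vector may have only exponential tails. It turns out that the lower tail of a convex function feels them through a single linear functional, and is subgaussian otherwise. Recall that $X$ is \emph{isotropic} if it is centered and has the identity covariance.

\begin{thm}\label{thm:gauss}
Let $X$ be an isotropic log-concave vector with law $\mu$, let $g$ be convex and $1$-Lipschitz in the Euclidean norm, and put $b=\E\nabla g(X)$. For any convex set $A$ of positive measure,
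\begin{equation}\label{eq:gauss}
\E\big(g(X)-\scal{b}{X}\,\big|\,X\in A\big)\geq\E g(X)-C\sqrt{\log(1/\mu(A))}.
\end{equation}
In particular,
\[
\Pr\big(g(X)-\scal{b}{X}\leq\E g(X)-t\big)\leq e^{-t^2/C}\quad\mbox{ for }t\geq0.
\]
\end{thm}

\noindent If $X$ is symmetric and $g$ is a norm, then $b=0$. In this case we get a Gaussian bound even when \eqref{eq:CI} predicts only an exponential one.

Both proofs apply the KLS theorem to auxiliary measures. These solve variational problems whose optimality conditions force the covariance to be bounded. The passage from Theorem \ref{thm:gauss} to Theorem \ref{thm:main} has to deal with directions in which $\calz_p$ is much thinner than $\sqrt p\calz_2$. We show in Lemma \ref{lem:gradient} that the gradient of a smooth convex function cannot fluctuate much in such directions.

\begin{rem}
We do not prove the full conjecture. The sets have to be convex, and in the range $\mu(A)>e^{-2p}$ we remove the factor $\log p$ only under additional assumptions (Corollary \ref{cor:nolog}). Since the class of convex sets is not closed under complements, our results bound lower deviations of convex functions and not upper ones.
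\end{rem}

\begin{rem}
Neither the linear correction nor the convexity can be dropped from Theorem \ref{thm:gauss}. For a symmetric exponential variable this is shown by $g(x)=x$ and $g(x)=-|x|$, respectively.
\end{rem}

Both theorems are proved in Section \ref{sec:proof}. Section \ref{sec:apl} contains their consequences for isoperimetry and for norms of random vectors, and Section \ref{sec:open} lists what is left open.

\section{Proofs of the main results}\label{sec:proof}

We write $|\cdot|$ for the Euclidean norm, $G$ for a standard Gaussian vector and $H(\nu|\mu)$ for the relative entropy. For a vector field $u$ we put $\Var_\nu(u)=\E_\nu|u-\E_\nu u|^2$. Symmetric matrices are compared as quadratic forms. The Gibbs principle states that
\begin{equation}\label{eq:gibbs}
-\log\E_\mu e^{-\phi}=\min_\nu\{H(\nu|\mu)+\E_\nu\phi\},
\end{equation}
and that the only minimizer is proportional to $e^{-\phi}\mu$.

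We rely on the following facts about a log-concave probability measure $\nu=e^{-W}dx$ on $\R^k$. Here $C_0,C_1,C_2\geq1$ are universal constants and $h$ is locally Lipschitz.
\begin{itemize}
\item The KLS theorem \cite{BK,BKL,SZ}:
\begin{equation}\label{eq:KLS}
\Var_\nu(h)\leq C_0\|\Cov\nu\|_{\mathrm{op}}\,\E_\nu|\nabla h|^2.
\end{equation}
\item The slicing theorem \cite{KL}:
\begin{equation}\label{eq:slicing}
\sup e^{-W}\leq C_1^k(\det\Cov\nu)^{-1/2}.
\end{equation}
\item The Brascamp--Lieb inequality \cite{BL}: if $W$ is smooth and $\nabla^2W>0$, then
\begin{equation}\label{eq:BL}
\Var_\nu(h)\leq\E_\nu\scal{(\nabla^2W)^{-1}\nabla h}{\nabla h}.
\end{equation}
\item The comparison of moments that follows from Borell's lemma (see \cite{BGVV}):
\begin{equation}\label{eq:borell}
\calz_p(\nu)\subset\calz_q(\nu)\subset C_2\frac qp\calz_p(\nu)\quad\mbox{ for }2\leq p\leq q.
\end{equation}
\end{itemize}

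Call $\nu$ \emph{regular} if $W$ is smooth and $\delta I\leq\nabla^2W\leq\delta^{-1}I$ for some $\delta>0$. Every isotropic log-concave measure is a limit of regular isotropic ones, in total variation and with all moments. To see this, convolve it with the law of $\sqrt\delta G$, multiply the density by $e^{-\delta|x|^2/2}$, and normalize the mass, the mean and the covariance. In the lemmas below and in Proposition \ref{prop:shape}, $X$ has a \emph{regular isotropic} law $\mu=e^{-V}dx$.

The first lemma says that distorting the covariance in many directions costs entropy.

\begin{lem}\label{lem:eigen}
Put $c_1=(2\pi e^3C_1^2)^{-1}$ and $L_0=32\pi eC_1^2$. Let $\nu$ be log-concave with $H=H(\nu|\mu)<\infty$, and let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $\Cov\nu$. Then
\begin{itemize}
\item[(a)] the number of indices $i$ with $\lambda_i\leq c_1$ is at most $H$,
\item[(b)] $\sum_i\log_+(\lambda_i/L_0)\leq2H$.
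\end{itemize}
\end{lem}

\begin{proof}
Let $E$ be a subspace of dimension $k\geq1$, let $\nu_E$ and $\mu_E=e^{-U}dx$ be the marginals on $E$, and let $\mathcal S$ denote the differential entropy. Then
\begin{equation}\label{eq:marginal}
H\geq H(\nu_E|\mu_E)=\E_{\nu_E}U-\mathcal S(\nu_E).
\end{equation}

(a) Let $E$ be spanned by the eigenvectors with $\lambda_i\leq c_1$. Gaussian measures maximize the entropy for a given covariance, so $\mathcal S(\nu_E)\leq\frac k2\log(2\pi ec_1)=-k-k\log C_1$. By \eqref{eq:slicing}, $U\geq-k\log C_1$. Hence $H\geq k$.

(b) Let $E$ be spanned by the eigenvectors with $\lambda_i>L_0$. Since $U(x/2)\leq(U(x)+U(0))/2$, we have $\int e^{-U/2}\leq2^ke^{U(0)/2}$. Jensen's inequality gives $U(0)\leq\mathcal S(\mu_E)\leq\frac k2\log(2\pi e)$ and
\[
2\mathcal S(\nu_E)\leq\E_{\nu_E}U+2\log\int e^{-U/2}.
\]
Together with \eqref{eq:marginal} this yields $\mathcal S(\nu_E)\leq H+\frac k2\log(32\pi e)$. On the other hand $\nu_E$ is log-concave, so $\mathcal S(\nu_E)\geq\frac12\sum_{\lambda_i>L_0}\log\lambda_i-k\log C_1$ by \eqref{eq:slicing}.
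\end{proof}

Next we show that a large covariance may be cut down at a small price. Eldan \cite{El2} obtained decompositions in this spirit by stochastic localization. We argue variationally. From now on $L=2L_0$.

\begin{lem}\label{lem:pin}
Let $\phi$ be smooth, convex and Lipschitz, and let $\nu$ be log-concave with $H(\nu|\mu)<\infty$. There is a probability measure $\nu'$ such that $\Cov\nu'\leq LI$ and
\[
H(\nu'|\mu)+\E_{\nu'}\phi\leq3H(\nu|\mu)+\E_\nu\phi.
\]
\end{lem}

\begin{proof}
Let $\omega$ be the nondecreasing $C^1$ function that vanishes on $(-\infty,L_0]$ and satisfies $\omega'(\lambda)=\lambda^{-1}\min\{1,\lambda/L_0-1\}$ for $\lambda\geq L_0$. Then $\omega(\lambda)\leq\log_+(\lambda/L_0)$, and $\omega'(\lambda)=1/\lambda$ for $\lambda\geq L$. On the set of all probability measures of finite relative entropy consider
\[
J(\eta)=H(\eta|\mu)+\E_\eta\phi+\tr\omega(\Cov\eta).
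\]
By \eqref{eq:gibbs}, $\E_\eta\phi\geq-\frac12H(\eta|\mu)-\frac12\log\E_\mu e^{-2\phi}$. So a minimizing sequence has bounded entropy and, as $\mu$ has Gaussian tails, bounded second moments. Along a subsequence it converges weakly to some $\nu'$, the means and the integrals of $\phi$ converge to those of $\nu'$, and the covariances tend to a matrix not smaller than $\Cov\nu'$. The entropy is lower semicontinuous and $\tr\omega(\cdot)$ is continuous and monotone, so $\nu'$ minimizes $J$. The required inequality follows from $J(\nu')\leq J(\nu)$ and Lemma \ref{lem:eigen}(b).

Let $a$ be the mean of $\nu'$, $M=\omega'(\Cov\nu')\geq0$ and $Q(x)=\scal{M(x-a)}{x-a}$. Compare $\nu'$ with $(1-\ve)\nu'+\ve\eta$, use the convexity of the entropy and let $\ve\to0$. This gives
\[
H(\nu'|\mu)+\E_{\nu'}(\phi+Q)\leq H(\eta|\mu)+\E_\eta(\phi+Q)
\]
for every $\eta$. Hence $\nu'$ is proportional to $e^{-\phi-Q}\mu$, and \eqref{eq:BL} shows that $\Cov\nu'\leq(2M+\delta I)^{-1}$ for some $\delta>0$. Thus every eigenvalue $\lambda$ of $\Cov\nu'$ satisfies $2\lambda\omega'(\lambda)\leq1$, which excludes $\lambda\geq L$.
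\end{proof}

The following lemma combines the $H^{-1}$ inequality of Barthe and Klartag \cite{BaK} with the $L^2$ proof of Pr\'ekopa's theorem (see \cite{CK}).

\begin{lem}\label{lem:bochner}
Let $\eta=e^{-W}dx$ be regular with $\Cov\eta\leq LI$. Suppose that $h$ is Lipschitz and $\nabla h=u+Ba$, where $\E_\eta u=0$, $a\in\R^n$, and $B$ is a matrix field with $0\leq B\leq\nabla^2W$. Then
\[
\Var_\eta(h)\leq C_0L\,\E_\eta|u|^2+\E_\eta\scal{Ba}{a}.
\]
\end{lem}

\begin{proof}
Put $\mathcal L\varphi=\scal{\nabla W}{\nabla\varphi}-\Delta\varphi$. The functions $\mathcal L\varphi$ with $\varphi\in C_c^\infty$ are dense among the mean zero functions in $L^2(\eta)$, see \cite{CFM}. By integration by parts and Bochner's formula, $\Var_\eta(h)$ is therefore the supremum over such $\varphi$ of
\[
2\E_\eta h\mathcal L\varphi-\E_\eta(\mathcal L\varphi)^2
=\E_\eta\Big(2\scal{\nabla h}{\nabla\varphi}-\|\nabla^2\varphi\|_{\mathrm{HS}}^2-\scal{\nabla^2W\nabla\varphi}{\nabla\varphi}\Big).
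\]
Applying \eqref{eq:KLS} to the coordinates of $\nabla\varphi$ we get
\[
2\E_\eta\scal{u}{\nabla\varphi}=2\E_\eta\scal{u}{\nabla\varphi-\E_\eta\nabla\varphi}\leq C_0L\,\E_\eta|u|^2+\E_\eta\|\nabla^2\varphi\|_{\mathrm{HS}}^2.
\]
Finally, $2\scal{Ba}{\nabla\varphi}\leq\scal{Ba}{a}+\scal{\nabla^2W\nabla\varphi}{\nabla\varphi}$ pointwise.
\end{proof}

We can now compare a measure of bounded covariance with the translate of $\mu$ that has the same mean.

\begin{prop}\label{prop:shape}
Let $\phi$ be a smooth convex function with bounded Hessian, whose gradient takes values in a Euclidean ball of radius $s$. If $\nu$ has mean $a$ and $\Cov\nu\leq LI$, then
\[
H(\nu|\mu)+\E_\nu\phi\geq\E\phi(X+a)-\tfrac12C_0Ls^2.
\]
\end{prop}

\begin{proof}
Let $\psi=\phi(\cdot+a)$. For $\tau\in[0,1]$, $\xi\in\R^n$ and a matrix $M\geq0$ put
\begin{gather*}
W_{\tau,\xi,M}(x)=V(x+\tau a)+\tau\psi(x)+\scal{\xi}{x}+\scal{Mx}{x},\\
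F(\tau,\xi,M)=-\log\int e^{-W_{\tau,\xi,M}}dx-L\tr M,\qquad\Phi(\tau)=\sup_{\xi,M}F(\tau,\xi,M).
\end{gather*}
By \eqref{eq:gibbs}, for any square integrable random vector $Z$,
\[
F(\tau,\xi,M)\leq H(\mathrm{Law}(Z+\tau a)|\mu)+\tau\E\psi(Z)+\scal{\xi}{\E Z}+\tr M(\E ZZ^T-LI).
\]
Choosing $Z=X$ for $\tau=0$, and $Z$ such that $Z+a$ has law $\nu$ for $\tau=1$, we get
\begin{equation}\label{eq:ends}
\Phi(0)=F(0,0,0)=0,\qquad\Phi(1)\leq H(\nu|\mu)+\E_\nu\phi.
\end{equation}
The choice $Z=\frac12(G-\xi/|\xi|)$ shows that $F+\frac12|\xi|+\frac12\tr M$ is bounded from above. Hence the supremum defining $\Phi$ is attained in a compact set independent of $\tau$, and $\Phi$ is continuous.

Fix $\tau\in(0,1)$ and a maximizer $(\xi,M)$. Let $\eta$ be the regular measure with density proportional to $e^{-W_{\tau,\xi,M}}$. The derivative of $F$ in $M$ is nonpositive in every positive semidefinite direction, which means that $\E_\eta xx^T\leq LI$. In particular $\Cov\eta\leq LI$. Put $b=\E_\eta\nabla\psi$ and $\chi(\ve)=F(\tau+\ve,\xi-\ve b,M)$. Then
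\[
\chi''(0)=\E_\eta\scal{Ba}{a}-\Var_\eta(h),
\]
where $B(x)=\nabla^2V(x+\tau a)$ and $h(x)=\psi(x)-\scal{b}{x}+\scal{\nabla V(x+\tau a)}{a}$. Since $\nabla h=(\nabla\psi-b)+Ba$, Lemma \ref{lem:bochner} gives
\[
\chi''(0)\geq-C_0L\Var_\eta(\nabla\psi)\geq-C_0Ls^2.
\]
We have $\Phi(\tau+\ve)\geq\chi(\ve)$, with equality for $\ve=0$. So the continuous function $\Phi(\tau)+\frac12C_0Ls^2\tau^2$ has a nonnegative lower symmetric second derivative at every point of $(0,1)$, and is therefore convex. Moreover,
\[
\Phi(\tau)\geq F(\tau,0,0)=-\log\E e^{-\tau\psi(X-\tau a)}=\tau\E\psi(X)+o(\tau)\quad\mbox{ as }\tau\to0.
\]
Since $\Phi(0)=0$, convexity yields $\Phi(1)+\frac12C_0Ls^2\geq\E\psi(X)$. We conclude by \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Both sides of \eqref{eq:gauss} converge when $\mu$ is approximated as above and when $g$ is mollified. So we may assume that $\mu$ is regular and that $g$ is smooth with bounded Hessian. Let $\nu=\mu(\cdot|A)$. This measure is log-concave and $H:=H(\nu|\mu)=\log(1/\mu(A))$. For $s>0$ let $\phi=s(g-\scal{b}{\cdot})$, take $\nu'$ from Lemma \ref{lem:pin} and denote its mean by $a$. Since $\E\nabla\phi(X)=0$, convexity gives $\E\phi(X+a)\geq\E\phi(X)=s\E g(X)$. By Proposition \ref{prop:shape},
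\[
3H+\E_\nu\phi\geq H(\nu'|\mu)+\E_{\nu'}\phi\geq s\E g(X)-\tfrac12C_0Ls^2.
\]
Dividing by $s$ and optimizing we get \eqref{eq:gauss} with $C=\sqrt{6C_0L}$. For the tail bound take for $A$ a sublevel set of $g-\scal{b}{\cdot}$.
\end{proof}

We turn to Theorem \ref{thm:main}. Fix $p\geq2$, put $c_2=(4eC_2)^{-1}$ and define
\[
K=\{\theta\in\R^n\colon\ (\E|\scal{\theta}{X}|^p)^{1/p}\leq c_2p\},\qquad\Lambda(\xi)=\log\E e^{\scal{\xi}{X}}.
\]
By isotropy, $|\theta|\leq p$ on $K$ and $\Lambda\geq0$. For $\xi\in2K$ we expand the exponential and use \eqref{eq:borell} to get $e^{\Lambda(\xi)}\leq e^{2c_2p}+\sum_{k>p}2^{-k}\leq e^p$. By convexity,
\begin{equation}\label{eq:laplace}
0\leq\Lambda\leq up\quad\mbox{ on }2uK,\quad0<u\leq1.
\end{equation}

The trivial bound for the variance of a $K$-valued map is $p^2$, and for the cube it has the right order. The next lemma improves it for gradients of smooth convex functions. The proof runs Eldan's stochastic localization \cite{El} inside the logarithmic Laplace transform. As in \cite{KM}, the Hessian of the latter is controlled through the isotropic constant.

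\begin{lem}\label{lem:gradient}
Let $\eta=e^{-W}dx$ be regular with $\Cov\eta\leq I$, and let $0<t\leq1$, $0\leq\alpha\leq1$. Suppose that $\phi$ is smooth, $\nabla\phi$ takes values in $K$, $0\leq\nabla^2\phi\leq t^{-1}I$ and $\alpha\nabla^2\phi\leq\nabla^2W$. Then, with a universal constant $C_3$,
\[
\Var_\eta(\nabla\phi)\leq C_3pR,\quad\mbox{ where }R=\min\{t^{-1},\alpha^{-1/4}t^{-3/4}\}.
\]
\end{lem}

\begin{proof}
Let $Y$ have law $\eta$, let $(B_r)$ be an independent Brownian motion, and let $\mathcal F_T$ be generated by $(rY+B_r)_{r\leq T}$. We use two standard facts, see e.g.\ \cite{KLs}. First, the law $\eta_T$ of $Y$ given $\mathcal F_T$ has density proportional to
\[
\exp\big(\scal{TY+B_T}{y}-T|y|^2/2-W(y)\big).
\]
Second, the $K$-valued martingale $\theta_T=\E(\nabla\phi(Y)|\mathcal F_T)$ satisfies $d\theta_T=\Gamma_T\,d\tilde B_T$, where $\tilde B$ is a Brownian motion and $\Gamma_T$ is the cross-covariance matrix of $\nabla\phi(y)$ and $y$ under $\eta_T$. Since $\theta_\infty=\nabla\phi(Y)$, we have
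\[
D:=\E|\nabla\phi(Y)-\theta_1|^2=\E\int_1^\infty\|\Gamma_T\|_{\mathrm{HS}}^2\,dT.
\]

We first check the well-known fact (cf.\ \cite{Kl}) that a Poincar\'e inequality implies conservation of variance:
\begin{equation}\label{eq:conserve}
\Var_\eta(\nabla\phi)\leq(1+C_0)D.
\end{equation}
Let $h$ be a coordinate of $\nabla\phi$. Write $\E(h(Y)|\mathcal F_1)=\psi(Y+B_1)$ and put $\tilde h(y)=\E\psi(y+G)$. By Bessel's inequality, $|\nabla\tilde h(y)|^2=|\E\psi(y+G)G|^2\leq\Var\psi(y+G)$. Therefore
\[
\E\big(h(Y)-\psi(Y+B_1)\big)^2\geq\E_\eta(h-\tilde h)^2+\E_\eta|\nabla\tilde h|^2\geq\frac{\Var_\eta(h)}{1+C_0}.
\]
In the last step we applied \eqref{eq:KLS} to $\tilde h$, and then the triangle and Cauchy--Schwarz inequalities. Summing over the coordinates gives \eqref{eq:conserve}.

The potential of $\eta_T$ has Hessian at least $TI+\alpha\nabla^2\phi$. By \eqref{eq:BL}, for a unit vector $v$ we have $\Var_{\eta_T}(\scal{v}{\cdot})\leq1/T$ and
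\[
\Var_{\eta_T}(\scal{v}{\nabla\phi})\leq\max_{0\leq z\leq1/t}\frac{z^2}{T+\alpha z}=\frac1{t^2T+\alpha t}.
\]
Using $t^2T+\alpha t\geq\max\{t^2T,2t^{3/2}\sqrt{\alpha T}\}$ we obtain, almost surely,
\begin{equation}\label{eq:opnorm}
\int_1^\infty\|\Gamma_T\|_{\mathrm{op}}^2\,dT\leq\int_1^\infty\frac{dT}{T(t^2T+\alpha t)}\leq R^2.
\end{equation}

Put $u=1/R\leq1$. For $\xi\in uK$ the log-concave measure $\mu_\xi=e^{\scal{\xi}{\cdot}-\Lambda(\xi)}\mu$ has covariance $\nabla^2\Lambda(\xi)$, and by \eqref{eq:laplace}
\[
H(\mu_\xi|\mu)=\scal{\xi}{\nabla\Lambda(\xi)}-\Lambda(\xi)\leq\Lambda(2\xi)-2\Lambda(\xi)\leq up.
\]
By Lemma \ref{lem:eigen}(a), at most $up$ eigenvalues of $\nabla^2\Lambda(\xi)$ are smaller than $c_1$. So for any matrix $\Gamma$,
\[
\tr\big(\nabla^2\Lambda(\xi)\Gamma\Gamma^T\big)\geq c_1\big(\|\Gamma\|_{\mathrm{HS}}^2-up\|\Gamma\|_{\mathrm{op}}^2\big).
\]
Now It\^o's formula, \eqref{eq:laplace} and \eqref{eq:opnorm} give
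\[
up\geq\E\Lambda(u\theta_\infty)-\E\Lambda(u\theta_1)\geq\frac{c_1u^2}2(D-upR^2).
\]
Thus $D\leq(1+2/c_1)pR$, and the lemma follows from \eqref{eq:conserve}.
\end{proof}

The core of Theorem \ref{thm:main} is the following statement, which we prove in three steps.

\begin{prop}\label{prop:half}
Let $\mu$ be any centered log-concave measure, $p\geq2$, and let $A$ be convex with $\mu(A)\geq e^{-p}$. Then $\mu(A+C_4\calz_p)\geq e^{-p/2}$, where $C_4$ is a universal constant.
\end{prop}

\begin{proof}
The claim is linearly invariant, so let $\mu$ be isotropic. Its regular approximations $\mu_j$ eventually satisfy $\mu_j(A)\geq e^{-2p}$ and $\calz_p(\mu_j)\subset2\calz_p(\mu)$. It is thus enough to prove the claim for regular $\mu$ under the weaker assumption $\mu(A)\geq e^{-2p}$.

The function $f_0(x)=c_2p\inf_{y\in A}\|x-y\|_{\calz_p}$ is convex, with subgradients in $K$. Mollifying it we get a smooth convex $f\geq0$ with $\nabla f\in K$ and $|f-f_0|\leq1$. The Legendre transform $f^*$ is infinite outside $K$. For $t>0$ and $b\in\R^n$ let
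\[
f_{t,b}(x)=\max_{\theta\in K}\Big\{\scal{\theta}{x}-f^*(\theta)-\frac t2|\theta-b|^2\Big\}
=\min_y\Big\{f(y)+\frac{|x+tb-y|^2}{2t}\Big\}-\frac t2|b|^2.
\]
This is a shifted Moreau envelope of $f$. It is smooth, $0\leq\nabla^2f_{t,b}\leq t^{-1}I$, and the maximum is attained at $\theta=\nabla f_{t,b}(x)\in K$. It is nonincreasing in $t$ and concave in $b$, its gradient in $b$ is $t(\nabla f_{t,b}(x)-b)$, and
\begin{equation}\label{eq:envelope}
f_{t,b}\leq f-\frac t2\dist(b,K)^2,\qquad f_{t,0}\geq f-\frac{tp^2}2.
\end{equation}
For a regular measure $\eta$ put
\[
\Psi_\eta(t)=\max_b\E_\eta f_{t,b}.
\]
The maximum is attained, and the maximizers are exactly the solutions of $b=\E_\eta\nabla f_{t,b}$. Testing the definition of $f_{2t,b}(x)$ with $\theta=\nabla f_{t,b}(x)$ we see that, for any such $b$,
\begin{equation}\label{eq:increment}
0\leq\Psi_\eta(t)-\Psi_\eta(2t)\leq\frac t2\Var_\eta(\nabla f_{t,b}).
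\end{equation}
Let $t_k=2^{-k}$ and $m=\lceil\log_2p\rceil$.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{eq:step1}
\Psi_\mu(t_k)\leq C(k+1)p\quad\mbox{ for }k\geq0.
\end{equation}
By \eqref{eq:increment} and Lemma \ref{lem:gradient} with $\eta=\mu$ and $\alpha=0$, we have $\Psi_\mu(t_k)-\Psi_\mu(t_{k-1})\leq C_3p$ for $k\geq1$. So only $k=0$ needs a proof.

Let $\phi=f_{1,b}$, where $b$ is a maximizer for $\Psi_\mu(1)$, and let $r=2\sqrt{C_3p}$. By Lemma \ref{lem:gradient}, $\E|\nabla\phi(X)-b|^2\leq r^2/4$. Hence the set $S=\{|\nabla\phi-b|\leq r\}$ has measure at least $3/4$. The convex function
\[
g(x)=\sup_{y\in S}\{\phi(y)+\scal{\nabla\phi(y)}{x-y}\}
\]
satisfies $g\leq\phi\leq f$ and equals $\phi$ on $S$. Its subgradients lie in $K$ and are within distance $r$ of $b$. Since $\phi-g$ vanishes on $S$, \eqref{eq:KLS} yields
\[
\tfrac34\big(\E_\mu(\phi-g)\big)^2\leq\Var_\mu(\phi-g)\leq Cr^2.
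\]
Let $b'=\E\nabla g(X)\in K$. We apply Theorem \ref{thm:gauss} to $(g-\scal{b}{\cdot})/r$. As $g\leq1$ on $A$, we get by H\"older's inequality
\[
\E g(X)\leq1+\E\big(|\scal{b'}{X}|\,\big|\,X\in A\big)+Cr\sqrt p\leq1+\mu(A)^{-1/p}c_2p+Cr\sqrt p\leq Cp.
\]
Therefore $\Psi_\mu(1)=\E\phi(X)\leq Cp$.

\smallskip
\emph{Step 2.} Summing the increments in Step 1 up to $k=m$ would cost a logarithm. We now build a measure for which they decay geometrically. Let $\ve\in(0,1]$ be a constant chosen below and put $\alpha_k=\ve2^{-k/2}$. For $b_1,\ldots,b_m\in\R^n$ and a matrix $M\geq0$ let
\[
U(x)=\sum_{k=1}^m\alpha_kf_{t_k,b_k}(x)+\scal{Mx}{x}-\tr M,\qquad F=-\log\E_\mu e^{-U}.
\]
Use \eqref{eq:gibbs} with the law of $G/\sqrt2$, together with \eqref{eq:envelope}. It shows that $F$ tends to $-\infty$ when $\tr M+\sum_k|b_k|\to\infty$. So we may fix parameters that maximize $F$. Let $\eta$ be the regular measure proportional to $e^{-U}\mu$.

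Varying $M$ in positive semidefinite directions we get $\E_\eta xx^T\leq I$, and scaling $M$ we get $\E_\eta\scal{Mx}{x}=\tr M$. Varying $b_k$ gives $b_k=\E_\eta\nabla f_{t_k,b_k}$, so $b_k$ is a maximizer for $\Psi_\eta(t_k)$. By \eqref{eq:gibbs}, the isotropy of $\mu$ and \eqref{eq:step1},
\begin{equation}\label{eq:step2}
H(\eta|\mu)+\sum_{k=1}^m\alpha_k\Psi_\eta(t_k)=F\leq\E_\mu U\leq\sum_{k=1}^m\alpha_k\Psi_\mu(t_k)\leq C\ve p.
\end{equation}

\smallskip
\emph{Step 3.} For each $k$ the Hessian of the potential of $\eta$ dominates $\alpha_k\nabla^2f_{t_k,b_k}$. Lemma \ref{lem:gradient} with $\alpha=\alpha_k$ and \eqref{eq:increment} give
\[
\Psi_\eta(t_k)-\Psi_\eta(t_{k-1})\leq C_3p(t_k/\alpha_k)^{1/4}=C_3\ve^{-1/4}2^{-k/8}p,\quad1\leq k\leq m.
\]
By \eqref{eq:envelope}, $\Psi_\eta(t_m)\geq\E_\eta f-p$. Hence $\Psi_\eta(t_k)\geq\E_\eta f-C\ve^{-1/4}p$ for all $k\leq m$. The number $\kappa=\sum_{k=1}^m\alpha_k$ lies between $\ve/2$ and $3\ve$, so \eqref{eq:gibbs} and \eqref{eq:step2} yield
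\[
-\log\E_\mu e^{-\kappa f}\leq H(\eta|\mu)+\kappa\E_\eta f\leq C\ve^{3/4}p.
\]
Choose a universal $\ve$ for which the right hand side is at most $p/4$. Since $f\geq0$,
\[
\mu(f\leq2p/\kappa)\geq\E_\mu e^{-\kappa f}-e^{-2p}\geq e^{-p/4}-e^{-2p}\geq e^{-p/2}.
\]
On the set $\{f\leq2p/\kappa\}$ we have $f_0<5p/\ve$, so this set lies in $A+5(c_2\ve)^{-1}\calz_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\mu$ is isotropic and $\mu(A)=e^{-q}>0$. If $q\leq2p$, then \eqref{eq:main} follows from Proposition \ref{prop:half} with $2p$ in place of $p$, and \eqref{eq:borell}. For any $q\geq2$ the function $r\mapsto\log\mu(A+r\calz_q)$ is concave, so Proposition \ref{prop:half} implies
\begin{equation}\label{eq:growth}
\mu(A+sC_4\calz_q)\geq e^{sq/2}\mu(A)\quad\mbox{ for }0\leq s\leq1.
\end{equation}
If $q>2p$, we take $s=2p/q$ and note that $s\calz_q\subset2C_2\calz_p$. This proves \eqref{eq:main}.

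Next we claim that for every integer $m\geq1$,
\begin{equation}\label{eq:sum}
\mu(A)\geq e^{-2^m}\quad\Longrightarrow\quad\mu\big(A+C(\calz_2+\calz_4+\ldots+\calz_{2^m})\big)\geq\tfrac12.
\end{equation}
Indeed, $m$ applications of Proposition \ref{prop:half} show that $A'=A+C_4(\calz_2+\ldots+\calz_{2^m})$ has measure at least $1/e$. The Euclidean distance $d$ to $A'$ satisfies $\mu(A')(\E_\mu d)^2\leq\Var_\mu(d)\leq C_0$. Since $\calz_2$ is the Euclidean unit ball, \eqref{eq:sum} follows by Markov's inequality. If $\mu(A)>e^{-2p}$, we take $m=\lceil\log_2(2p)\rceil$. The sum in \eqref{eq:sum} is then contained in $4C_2m\calz_p$, which gives the last assertion.
\end{proof}

\section{Applications}\label{sec:apl}

\subsection*{Concentration and isoperimetric inequalities}

The logarithm in Theorem \ref{thm:main} is caused only by marginals whose moments stay almost constant over many scales. It disappears for measures with regularly growing moments, and for measures whose marginals have at least Gaussian moments.

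\begin{cor}\label{cor:nolog}
Let $\mu$ be centered and log-concave, $A$ convex and $p\geq2$. The inequality $\mu(A+CB)\geq\min\{\frac12,e^p\mu(A)\}$ holds
\begin{itemize}
\item[(a)] with $B=(\log\gamma)\calz_p$, if $\gamma\geq4$ and $2\calz_r\subset\calz_{\gamma r}$ for $2\leq r\leq p$,
\item[(b)] with $B=\calz_p+\sqrt p\calz_2$, always,
\item[(c)] with $B=\sqrt p\calz_2$, if both $\mu$ and $A$ are symmetric.
\end{itemize}
\end{cor}

\begin{proof}
Let $\mu$ be isotropic and $\mu(A)=e^{-q}>0$. In (a) and (b) we may assume by \eqref{eq:main} that $q\leq2p$.

(a) Let $m=\lceil\log_2(2p)\rceil$ and $j=\lceil\log_2\gamma\rceil$. Then $2\calz_{2^k}\subset\calz_{2^{k+j}}$ for $1\leq k\leq m-j$. So the sum in \eqref{eq:sum} is contained in $2j\calz_{2^m}\subset8C_2j\calz_p$.

(b) The function $d(x)=\inf_{y\in A}\|x-y\|_B$ is convex and $p^{-1/2}$-Lipschitz, and $b=\E\nabla d(X)$ satisfies $\E|\scal{b}{X}|^p\leq1$. By \eqref{eq:gauss} and H\"older's inequality, $\E d(X)\leq e^2+C$. Markov's inequality finishes the proof.

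(c) The Euclidean distance to $A$ is even, so its mean gradient vanishes, and \eqref{eq:gauss} gives $\mu(A+C\sqrt q\calz_2)\geq1/2$. This settles the case $q\leq2p$. If $q>2p$, then $1/2\geq e^{-q/2}$, and we argue by concavity as in \eqref{eq:growth}, with $s=2p/q$.
\end{proof}

For a norm with the unit ball $B$, the boundary measure of a set is defined by $\mu^+(A)=\liminf_{r\to0+}(\mu(A+rB)-\mu(A))/r$. The KLS theorem gives $\mu^+(A)\geq\mu(A)/(C\sigma_2(X))$ when $\mu(A)\leq1/2$. For small convex sets we obtain the stronger bound that \eqref{eq:CI} predicts, in every norm and with no logarithmic loss.

\begin{cor}\label{cor:iso}
Let $X$ have a centered log-concave law $\mu$, and let $A$ be convex with $\mu(A)=e^{-q}$, $q\geq2$. Then for any norm
\[
\mu^+(A)\geq\frac{q}{C\sigma_q(X)}\,\mu(A).
\]
If $\mu$ and $A$ are symmetric, then also the Gaussian type bound $\mu^+(A)\geq\sqrt q\,\mu(A)/(C\sigma_2(X))$ holds.
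\end{cor}

\begin{proof}
Use $\calz_q\subset\sigma_q(X)B$ and let $s\to0$ in \eqref{eq:growth}. In the symmetric case the proof of Corollary \ref{cor:nolog}(c) gives \eqref{eq:growth} with $C\sqrt q\calz_2$ in place of $C_4\calz_q$.
\end{proof}

\subsection*{Lower deviations of norms}

Lower deviations of norms of Gaussian vectors have been studied in depth because of their role in Dvoretzky's theorem, see \cite{KV,LO,PV}. The last of these papers also treats some product measures with exponential tails. For general log-concave vectors we have the following counterpart of Zhang's upper bound.

\begin{cor}\label{cor:norms}
For any centered log-concave vector $X$, any norm and $p\geq2$,
\[
\Pr\Big(\|X\|\leq\E\|X\|-C\min\big\{\sigma_p(X)\log p,\ \sigma_p(X)+\sqrt p\,\sigma_2(X)\big\}\Big)\leq e^{-p}.
\]
If $X$ is symmetric, then
\begin{equation}\label{eq:symnorm}
\Pr\big(\|X\|\leq\E\|X\|-t\sigma_2(X)\big)\leq e^{-t^2/C}\quad\mbox{ for }t\geq0.
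\end{equation}
\end{cor}

\begin{proof}
In the isotropic position the norm is $\sigma_2(X)$-Lipschitz, so \eqref{eq:symnorm} is a special case of Theorem \ref{thm:gauss}. Denote the minimum in the first bound by $\Delta$, and suppose that $\Pr(\|X\|\leq r)\geq e^{-p}$. By Theorem \ref{thm:main} and Corollary \ref{cor:nolog}(b), $\Pr(\|X\|\leq r+C\Delta)\geq1/2$. Since $\Var\|X\|\leq C_0\sigma_2(X)^2$, we get $\E\|X\|\leq r+C\Delta$, which proves the first bound.
\end{proof}

\begin{rem}
Let $X$ be symmetric and $k=(\E\|X\|/\sigma_2(X))^2$. Then \eqref{eq:symnorm} gives $\Pr(\|X\|\leq\frac12\E\|X\|)\leq e^{-k/C}$, while $\Pr(\|X\|\leq2\E\|X\|)\geq1/2$. The (B)-theorem for even log-concave measures, obtained in the preprint \cite{OA2}, says that $s\mapsto\Pr(\|X\|\leq e^s)$ is log-concave. Extrapolating with its help, as in \cite{KV,LO}, we get
\[
\Pr(\|X\|\leq\ve\E\|X\|)\leq\ve^{k/C}\quad\mbox{ for }0<\ve\leq\tfrac12,\ k\geq C.
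\]
So the Gaussian small ball estimate in terms of the Dvoretzky dimension extends to all symmetric log-concave vectors.
\end{rem}

\section{Open Questions}\label{sec:open}

We do not know whether \eqref{eq:CI} holds with a universal constant for all convex sets. By \eqref{eq:envelope} it would suffice to remove the factor $k+1$ from \eqref{eq:step1}. For the cube, Lemma \ref{lem:gradient} with $\alpha=0$ is sharp at each single scale $1/p\leq t\leq1$. One would have to show that a fixed convex function cannot saturate it at many scales at once.

The next case of the conjecture is that of complements of convex sets, that is, of upper deviations of norms on the scale $\sigma_p(X)$. Our method does not reach it. The auxiliary measures in Proposition \ref{prop:shape} would be tilted by the exponential of a convex function, so they need not be log-concave and \eqref{eq:KLS} does not apply to them.

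For general Borel sets, a natural intermediate problem is to prove \eqref{eq:CI} with $\calz_p+\sqrt p\calz_2$ in place of $\calz_p$, as in Corollary \ref{cor:nolog}(b). This would extend Talagrand's two-level concentration inequality to all log-concave measures.

\end{document}
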